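# Shadow Behavior of the Rotating Quantum-Corrected Black Hole Immersed in Quintessence: Growth, Reversal and a Sharp Threshold for Corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shadow of the Kazakov-Solodukhin-Kiselev (KSK) black hole and of its rotating counterpart for every spin, inclination and quintessence equation of state. In the impact-parameter plane, the shadow is convex and grows strictly with the mass $M$, the quantum parameter $a$ and the quintessence parameter $\sigma$. The angle measured by a static observer of the non-rotating black hole behaves differently: its response to each parameter changes sign at exactly one observer radius. For $\omega=-2/3$, quintessence shrinks the shadow for all static observers beyond twice the $\sigma=0$ photon sphere radius. We then show that quantum corrections can create stable spherical photon orbits, and that this happens if and only if the equatorial shadow has corners, which always number two. Both are impossible, for any spin and any quintessence, when $a\le 2\varphi^{-5/2}M\approx0.6006M$, where $\varphi$ is the golden ratio. This constant is optimal. Without quintessence, we find the whole region of parameters with corners explicitly.

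## 1 Introduction

The accelerated expansion of the Universe [1] is usually attributed to dark energy. Quintessence, including its holographic version [2], describes this component by an equation of state in the range $-1<\omega<-1/3$. Kiselev [3] found a static black hole whose surrounding anisotropic medium has such an equation of state on average. At short distances, Kazakov and Solodukhin [4] obtained a quantum deformation of the Schwarzschild metric in which the central point becomes a sphere of radius $a$. The KSK black hole [5] contains both modifications.

Saghafi and Nozari [6] computed the shadow radius of the non-rotating KSK black hole with $\omega=-2/3$ for several values of $a$ and $\sigma$, and found that it increases with both. Other non-rotating quantum-corrected shadows are studied in [7], and rotating quantum-deformed and quintessence metrics in [8,9]. Quintessence has been reported both to enlarge a shadow [10] and to diminish it [11]. Li, Wang and Sui [12] stressed that the impact parameter does not fix the observed angle when the spacetime is not asymptotically flat, and compared several observers of the classical Kiselev metric.

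Rotation raises a further question, because a shadow edge can develop corners, often called cusps. Cunha, Herdeiro and Radu [13] linked them to stable photon orbits, and more examples are given in [14]. Wei et al. [15] recently described their formation by an equal-area law and located the critical point numerically in the Konoplya-Zhidenko metric; see also [16]. To our knowledge, corners have not been identified in the KSK family.

In this paper, we prove the growth observed in [6] for all parameters and extend it to arbitrary spin. We then find exactly which static observers see the opposite trend, and we classify the corners. Section 2 introduces the metric. Section 3 contains the derivations. Section 4 discusses the results, and Section 5 concludes. We set $G=c=\hbar=1$; the letter $G$ is used below for another quantity.

## 2 Rotating Quantum-Corrected Black Hole in the Background of Quintessence

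The metric coefficient of the KSK black hole is

$$f(r)=\frac{s}{r}-\frac{2M}{r}-\sigma r^{2p-2},\qquad s=\sqrt{r^2-a^2},\qquad p=\frac{1-3\omega}{2}\in(1,2),\tag{1}$$

with $M>0$, $a\ge0$ and $\sigma\ge0$. The case of Ref. [6] is $p=3/2$. Throughout, we assume that $f>0$ somewhere, so that the non-rotating metric has a static region.

Each term of $f$ is concave in $\ln r$, and the mass term is strictly concave. Hence the static region is a single interval $(r_h,r_q)$. If $\sigma=0$, then $r_q=\infty$. Otherwise $r_q$ is finite and $f'<0$ for $r\ge r_q$.

The rotating counterpart has the Gürses-Gürsey form given by the Newman-Janis construction [17]. Denoting the spin parameter by $j\ge0$, it reads

$$ds^2=-\frac{\Delta}{\Sigma}\left(dt-j\sin^2\theta\,d\phi\right)^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+j^2)d\phi-j\,dt\right]^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,\tag{2}$$

where $\Sigma=r^2+j^2\cos^2\theta$ and $\Delta=r^2f+j^2$. We work with $x=r^2$ and write

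$$D(x)=\Delta=\sqrt{x(x-a^2)}-2M\sqrt x-\sigma x^p+j^2,\qquad h=\sqrt D.\tag{3}$$

A subscript $x$ denotes differentiation.

The *exterior* $I=(x_+,x_c)$ is the component of $\{x>a^2: D>0\}$ that contains the static region of $f$. In that region, $h>j$. The curvature diverges at $r=a$, as is known for the static metric [18]. We therefore call (2) a *black hole* when $x_+>a^2$, and we consider only black holes. Then $D(x_+)=0$, and the horizon may be degenerate. If $\sigma=0$, then $x_c=\infty$. If $\sigma>0$, then $D(x_c)=0$ and $D_x(x_c)=f+xf_x<0$.

## 3 Shadow Behavior of the KSK Black Hole

### 3.1 The shadow and its growth

Carter's separation [19] of the Hamilton-Jacobi equation gives, for a photon with energy $E$, angular momentum $L$ and separation constant $\mathcal K$,

$$\Sigma^2\dot r^2=\mathcal R=P^2-\mathcal KD,\qquad P=E(x+j^2)-jL,\qquad \Sigma^2\dot\theta^2=\mathcal K-\left(\frac{L}{\sin\theta}-jE\sin\theta\right)^2.\tag{4}$$

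A photon that crosses the static region has $E>0$. For an inclination $\theta_o\in[0,\pi/2]$, put $u=j\sin\theta_o$ and $z=j^2\cos^2\theta_o$. We use the celestial coordinates

$$X=u-\frac{L}{E\sin\theta_o}=\rho\cos\psi,\qquad Y=\frac{\Sigma\dot\theta}{E}\bigg|_{\theta_o}=\rho\sin\psi,$$

understood as limits on the axis. They are the usual $(\alpha,\beta)$, translated by $u$. Equation (4) gives $\mathcal K=E^2\rho^2$ and $P=E(x+z+uX)$.

A ray crosses the whole exterior when $\mathcal R>0$ on $I$. Then $P$ has a constant sign. This sign is positive, since $P/E>-u\rho\ge-h\rho$ in the static region. The closure of the set of these rays, which we call the shadow, is therefore

$$\mathcal S=\left\{(X,Y):\ h(x)\sqrt{X^2+Y^2}\le x+z+uX\ \text{ for all }x\in I\right\}.\tag{5}$$

Each inequality defines a convex set, so $\mathcal S$ is convex. Solving for $\rho$ gives its edge:

$$\rho_s(\psi)=\frac1{\Phi(u\cos\psi)},\qquad \Phi(v)=\max_{x_+\le x<x_c}q(x,v),\qquad q(x,v)=\frac{h(x)-v}{x+z}.\tag{6}$$

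For $|v|\le j$, the maximum is positive and attained. Indeed, $q>0$ in the static region, and the limit of $q$ at $x_c$ is smaller than its value at any point of that region. For $j=0$, Eq. (6) is the known rule $R_s^{-2}=\max(f/r^2)$; see [20].

To relate $\mathcal S$ to an observation, take an observer in the exterior whose radius $r_o$ exceeds $r_h$ and all the maximizing radii in (6). Apart from edge points, a ray arriving outward comes from the horizon exactly when $\rho<\rho_s$. In the Carter frame, its angle $\vartheta$ from the radial direction satisfies [21]

$$\sin\vartheta\,(\cos\psi,\sin\psi)=\frac{h(x_o)\,(X,Y)}{x_o+z+uX}.$$

On $\mathcal S$ we have $\sin\vartheta<1$, so this map to the sky is a diffeomorphism near $\mathcal S$. Aberration is a diffeomorphism too. Thus every such observer, with any velocity, sees the same number of corners as $\mathcal S$ has.

Now increase $M$, $a$ or $\sigma$. Then $D$ strictly decreases at each point, and the new exterior lies inside the old one. At a new maximizer of (6), the old value of $q$ is strictly larger. This proves the following.

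**Result 1.** *For every $\omega$, spin and inclination, the shadow is the compact convex set bounded by (6). In every direction $\psi$, the radius $\rho_s(\psi)$ is strictly increasing in each of $M$, $a$ and $\sigma$.*

### 3.2 The angle seen by a static observer

For $\sigma>0$ there is no static observer at infinity, so Result 1 does not settle what is measured. Let $j=0$ and $V=f/r^2$. The function $\ln V$ has a negative second derivative in $\ln r$ and tends to $-\infty$ at both ends of the static region. Hence there is exactly one photon sphere $r_p$, and it is unstable. A static observer at $r_o$ measures the angular radius [22]

$$\sin^2\vartheta=\frac{V(r_o)}{V(r_p)},\tag{7}$$

where $\cos\vartheta$ has the sign of $r_o-r_p$.

For $\lambda\in\{\sigma,M,a\}$, with $a>0$ in the last case, define $F_\lambda=-f/\partial_\lambda f$. Explicitly,

$$F_\sigma=r^{2-2p}f,\qquad F_M=\frac{rf}{2},\qquad F_a=\frac{rsf}{a}.$$

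Since $V'(r_p)=0$, differentiating (7) at fixed $r_o$ gives

$$\partial_\lambda\ln\sin^2\vartheta=\frac1{F_\lambda(r_p)}-\frac1{F_\lambda(r_o)}.\tag{8}$$

Each $\ln F_\lambda$ is strictly concave in $\ln r$, because $\ln f$ is strictly concave and $\ln s$ is concave. Each ratio $F_\lambda/V$ has a positive derivative, so $F_\lambda'>0$ on $(r_h,r_p]$. For $\sigma>0$, also $F_\lambda(r_q)=0$. Consequently there is exactly one $r_\lambda\in(r_p,r_q)$ with $F_\lambda(r_\lambda)=F_\lambda(r_p)$.

The right side of (8) is positive on $(r_p,r_\lambda)$ and negative on $(r_h,r_p)$ and $(r_\lambda,r_q)$. Taking the sign of $\cos\vartheta$ into account, we get $\partial_\lambda\vartheta>0$ for $r_o<r_\lambda$, $r_o\ne r_p$, and $\partial_\lambda\vartheta<0$ for $r_o>r_\lambda$.

The first inequality also holds at $r_o=r_p$. There $\cos\vartheta$ is $r_o-r_p$ times a smooth positive factor, and differentiating $(\ln V)'(r_p)=0$ gives

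$$\partial_\lambda r_p=\frac{(1/F_\lambda)'}{(\ln V)''}\bigg|_{r_p}>0.\tag{9}$$

The ratios $F_M/F_\sigma$ and $F_a/F_M$ are strictly increasing. Hence $F_M(r_\sigma)>F_M(r_p)$ and $F_a(r_M)>F_a(r_p)$, which means that $r_\sigma<r_M<r_a$.

For $\omega=-2/3$, we have $F_\sigma=(s-2M)/(s^2+a^2)-\sigma$. The equation $F_\sigma=\text{const}$ is then quadratic in $s-2M$, and the product of its roots gives

$$(s_\sigma-2M)(s_p-2M)=4M^2+a^2,\tag{10}$$

where $s_\sigma=s(r_\sigma)$ and $s_p=s(r_p)$. At $\sigma=0$, the photon sphere equation is $2s^2-6Ms-a^2=0$, with positive root

$$\bar s=\tfrac12\left(3M+\sqrt{9M^2+2a^2}\right).$$

This root satisfies $(2\bar s-2M)(\bar s-2M)=4M^2+a^2$. By (9), $s_p>\bar s$ for $\sigma>0$. Therefore $s_\sigma<2\bar s$, and $s_\sigma\to2\bar s$ as $\sigma\to0$.

**Result 2.** *Let $j=0$ and $\sigma>0$. There are unique radii $r_p<r_\sigma<r_M<r_a<r_q$ such that $\partial_\lambda\vartheta>0$ for $r_o<r_\lambda$ and $\partial_\lambda\vartheta<0$ for $r_o>r_\lambda$. (For $a=0$, omit $r_a$.) If $\omega=-2/3$, the angle strictly decreases with $\sigma$ for every static observer with*

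$$r_o\ge\sqrt{a^2+4\bar s^{\,2}}.\tag{11}$$

*No smaller radius works for all $\sigma$. The bound equals $6M$ for $a=0$, and it never exceeds twice the $\sigma=0$ photon sphere radius $\sqrt{a^2+\bar s^{\,2}}$.*

### 3.3 Stable spherical photon orbits

We return to arbitrary spin. A future-directed spherical photon orbit in $I$ has $P>0$ and $\mathcal K>0$. Write $\mathcal R=\mathcal K(\ell^2-h^2)$, where $\ell=P/\sqrt{\mathcal K}$ is a linear function of $x$. The conditions $\mathcal R=\mathcal R_x=0$ say that $\ell$ is tangent to the graph of $h$. The intercept of the tangent at $x$ is

$$y(x)=h-xh_x=\frac{j(jE-L)}{\sqrt{\mathcal K}}.\tag{12}$$

For $j>0$, Eq. (4) shows that every tangent with $|y|\le j$ is realized by an orbit that meets the equator. The light rings correspond to $y=\pm j$.

On a spherical orbit,

$$\mathcal R_{xx}=\frac{\mathcal K\,G}{2D},\qquad G=D_x^2-2DD_{xx}=-4h^3h_{xx}.\tag{13}$$

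The orbit is radially stable, in the sense $\mathcal R''<0$, exactly when $G<0$. An equivalent sign condition is used for Kerr-de Sitter in [23]. Note that $y_x=-xh_{xx}$ has the sign of $G$.

**The sign of $G$.** Differentiation gives $G_x=-2DD_{xxx}$, and

$$T(x)\equiv\tfrac43x^{5/2}D_{xxx}=\frac{a^4}{(x-a^2)^{3/2}}+\frac{a^6}{2(x-a^2)^{5/2}}-M+\tfrac43\,\sigma p(p-1)(2-p)\,x^{p-1/2}.\tag{14}$$

This function does not depend on the spin. For $a>0$, it is strictly convex in $\ln x$ and tends to $+\infty$ as $x\to a^2$. For $a=0$, it is nondecreasing and starts at $-M$. So $\{T<0\}$ is either empty or an interval $(x_*,x_{**})$, where $x_{**}$ may be infinite and $x_*=0$ if $a=0$.

Within $I$, the function $G$ strictly increases on this interval and strictly decreases outside it. At the inner end, $G(x_+)=D_x(x_+)^2\ge0$. At the outer end, $G(x_c)=D_x(x_c)^2>0$ if $\sigma>0$, while $G\to1$ if $\sigma=0$. It follows that $G$ takes negative values in $I$ if and only if

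$$x_*\ \text{exists},\qquad x_*\in I,\qquad G(x_*)<0.\tag{C}$$

For $x_*\in I$, the last inequality is equivalent to

$$D_{xx}(x_*)>0\quad\text{and}\quad j^2>J_c\equiv\left[\frac{D_x^2}{2D_{xx}}-xf\right]_{x_*}.\tag{15}$$

Neither $D_{xx}$ nor $J_c$ depends on $j$.

If (C) fails, then $G>0$ on $I$ except possibly at $x_*$, so $h$ is strictly concave. If (C) holds, then $G<0$ on exactly one interval $(x_1,x_2)$, with $x_+\le x_1<x_*<x_2<x_c$, and $G>0$ on $I\setminus[x_1,x_2]$. The case $x_1=x_+$ requires a degenerate horizon. For $a=0$, we have $G>0$ throughout $I$.

**Points with $G\le0$ carry real orbits.** Let $a>0$ and define $N=xD_x-D+j^2$. From (3),

$$N-2x^2D_{xx}=\frac{a^2r^3}{2s^3}+\sigma(p-1)(2p-1)x^p>0.\tag{16}$$

Equation (12) gives $xD_x=2h(h-y)$, and hence $N=j^2-y^2+(h-y)^2$. At a point of $I$ where $G\le0$,

$$4h^2(h-y)^2=x^2D_x^2\le2h^2x^2D_{xx}<h^2N.$$

Dividing by $h^2$, we obtain

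$$G\le0\quad\Longrightarrow\quad j^2-y^2>3(h-y)^2\ge0.\tag{17}$$

Thus (C) forces $j>0$, and every $x\in(x_1,x_2)$ carries a stable spherical photon orbit.

Equation (17) also counts the light rings for $j>0$. The function $y$ tends to $-\infty$ at a nondegenerate horizon and to $+\infty$ at $x_c$. It increases where $G>0$ and lies in $(-j,j)$ where $G\le0$. So each of the equations $y=\pm j$ has exactly one solution, and $G>0$ there.

### 3.4 Corners of the shadow

The function $\Phi$ is a maximum of linear functions of $v$. Its one-sided derivatives are the extreme values of $-1/(x+z)$ over the maximizers. Hence $\rho_s$ is continuously differentiable except at directions where $|v|<u$ and there is more than one maximizer. Those directions are the corners.

The maximizers are the points at which the line $v+\Phi(v)(x+z)$, which lies above $h$, touches $h$. If (C) fails, strict concavity allows only one such point, so there are no corners.

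Assume (C), and first take $\theta_o=\pi/2$, so that $z=0$ and $q_x=(v-y)/x^2$. Put $y_1=y(x_1)$ and $y_2=y(x_2)$. Then

$$-j<y_2<y_1<j.$$

This follows from (17) when $x_1>x_+$. When $x_1=x_+$, we take $y_1$ as a limit, and $y_1\le0$ because $h$ is convex near its zero $x_+$.

Compare the suprema of $q$ over $[x_+,x_1]$ and over $[x_2,x_c)$. Both are continuous in $v$.

- At $v=y_2$, the function $q$ strictly decreases on $[x_1,x_c)$, so the first supremum is larger.
- At $v=y_1$, it strictly increases on $[x_+,x_2]$, so the second is larger.

They therefore agree at some $y_b\in(y_2,y_1)$. A line above $h$ cannot touch it in $(x_1,x_2)$, where $h$ is strictly convex. So the common value is $m_b=\Phi(y_b)>0$, and the line $\ell_b=m_bx+y_b$ lies above $h$ and touches it at two points $x_L\le x_1$ and $x_R\ge x_2$. This double tangent plays the role of the Maxwell construction of Ref. [15].

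There is no other such line. By strict concavity, a line $\ell$ above $h$ touches it at most once on each side of $(x_1,x_2)$. If it touches on both sides, then $\ell\le\ell_b$ between its contact points, while $\ell_b\le\ell$ on $[x_L,x_R]$. Both intervals contain $[x_1,x_2]$, so $\ell=\ell_b$.

At a general inclination, $\ell_b$ takes the value $v_b=y_b-m_b(j^2-u^2)$ at $x=-z$. Corners therefore occur exactly when $|v_b|<u$, and they lie at $\cos\psi=v_b/u$. The function $v_b+u$ is increasing in $u$, and $v_b-u$ is convex in $u$. The inequality $|v_b|<u$ holds at $u=j$ and fails at $u=0$, so it holds precisely on an interval $(u_c,j]$.

**Result 3.** *For every rotating KSK black hole, including the extremal ones, the following are equivalent:*

1. *Condition (C) holds.*
2. *The exterior contains a radially stable spherical photon orbit.*
3. *The equatorial shadow has a corner.*
4. *The shadow has a corner at some inclination.*

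*In that case there is an angle $\theta_c\in[0,\pi/2)$ such that the shadow has exactly two corners for $\theta_c<\theta_o\le\pi/2$ and none for $\theta_o\le\theta_c$. Whether or not (C) holds, a non-extremal rotating black hole has exactly two equatorial light rings, and both are unstable.*

### 3.5 The sharp threshold

Let $\varphi=(1+\sqrt5)/2$. Since (C) fails for $a=0$, we take $a>0$ and choose units with $a=1$. Put $\kappa=x_*-1$. We need the identity

$$r^2(r+1)-\varphi^5(r-1)=(r-\varphi)^2(r+\varphi^3),$$

which follows from $\varphi^3=2\varphi+1$ and $\varphi^5=5\varphi+3$. It implies

$$k(r)\equiv r\sqrt{r^2-1}-\varphi^{5/2}(r-1)\ge0\quad(r\ge1),\qquad k(\varphi)=0.\tag{18}$$

In terms of $k$,

$$D=k(r)-\left(2M-\varphi^{5/2}\right)r-\sigma r^{2p}+j^2-\varphi^{5/2}.\tag{19}$$

**Arbitrary quintessence.** Suppose that $2M\ge\varphi^{5/2}$ and that (C) holds. Set $\zeta=\sigma p(p-1)x_*^{p-1/2}\ge0$. The relations $T(x_*)=0$ and $D_{xx}(x_*)>0$ read

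$$M=\kappa^{-3/2}+\tfrac12\kappa^{-5/2}+\tfrac43(2-p)\zeta,\qquad 2\zeta<M-\tfrac12\kappa^{-3/2}.$$

Using $2-p<1$ and eliminating $\zeta$, we get $2M<4\kappa^{-3/2}+3\kappa^{-5/2}$. If $\kappa\ge\varphi$, the right side is at most $(4\varphi+3)\varphi^{-5/2}<\varphi^{5/2}$, a contradiction. Hence $x_*<1+\varphi=\varphi^2$.

The static region has $s>2M>\sqrt\varphi$, so it lies beyond $x=\varphi^2$. The interval $I$ contains both this region and $x_*$, and therefore it contains $\varphi^2$. But (18) and (19) give

$$D(x)\ge D(\varphi^2)>0\qquad\text{for }1\le x\le\varphi^2.$$

Then no horizon covers $r=a$, contrary to our assumption. So (C) fails for every black hole with $2M\ge\varphi^{5/2}$.

**No quintessence.** Now let $\sigma=0$ and $2M<\varphi^{5/2}$. By (19), $D(x)>D(1)=j^2-2M$ for all $x>1$. The metric is thus a black hole exactly when $j^2<2M$. Also,

$$D_x=\frac{2s+s^{-1}-2M}{2r},\qquad D_{xx}=\frac{2M-s^{-3}}{4r^3}.\tag{20}$$

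The equation $T(x_*)=0$ becomes

$$2M=(2\kappa+1)\,\kappa^{-5/2}.\tag{21}$$

Its right side decreases strictly from $\infty$ to $0$, so it determines $\kappa$. At $x_*$, where $r=\sqrt{1+\kappa}$, we find

$$D_x=\frac{r(2\kappa+1)(\kappa-1)}{2\kappa^{5/2}},\qquad D_{xx}=\frac1{4r\kappa^{5/2}}>0,\qquad xf=\frac{r^3(\kappa^2-\kappa-1)}{\kappa^{5/2}}.$$

Substitution in (15) gives

$$J_c=\frac{(1+\kappa)^{3/2}\,Q(\kappa)}{2\kappa^{5/2}},\qquad Q(\kappa)=4\kappa^4-4\kappa^3-5\kappa^2+4\kappa+3.\tag{22}$$

There are two cases.

*Case $3<2M<\varphi^{5/2}$, so that $\kappa<1$.* Here $D_x(x_*)<0$. By (20), $D$ decreases from $x_*$ to a minimum at $x_e=1+s_e^2$ and increases afterwards. With $a$ restored,

$$s_e=\tfrac12\left(M+\sqrt{M^2-2a^2}\right),\qquad D(x_e)=j^2-J_e,\qquad J_e=\frac{(s_e^2+a^2)^{3/2}}{s_e}.\tag{23}$$

Thus $x_*\in I$ exactly when $j^2>J_e$. In that case $G$ increases on $(x_*,\infty)$, so

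$$G(x_*)<G(x_e)=-2D(x_e)D_{xx}(x_e)\le0.$$

Hence (C) holds exactly for $J_e<j^2<2M$. This interval is nonempty because $D(x_e)>D(1)$.

*Case $2M\le3$, so that $\kappa\ge1$.* Now $D$ increases on $[x_*,\infty)$. The inequality $j^2>J_c$ implies $D(x_*)>0$, and so $x_*\in I$. Hence (C) holds exactly for $J_c<j^2<2M$. By (21) and (22), this interval is nonempty if and only if

$$H(\kappa)\equiv(1+\kappa)^{3/2}Q(\kappa)-2(2\kappa+1)<0.\tag{24}$$

With $e=\kappa-1\ge0$, we have $Q=2-2e+7e^2+12e^3+4e^4$. Therefore $Q>0$, $Q'\ge-2$ and $Q''\ge14$, which gives

$$H''\ge(1+\kappa)^{1/2}(28-6)>0.$$

Since $H(1)=4\sqrt2-6<0$ and $H\to\infty$, there is exactly one zero $\kappa_2>1$. Its value is $\kappa_2\approx1.233$, and (24) holds on $[1,\kappa_2)$.

Finally, consider a spin inside either interval. Then $x_*$ is a simple zero of $T$, $D(1)<0$, $G(x_*)<0$, and $D>0$ on a compact interval from $x_*$ to a point with $f>0$. All these conditions persist for sufficiently small $\sigma>0$, for any fixed $\omega$.

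**Result 4.** *Define*

$$a_1=2\varphi^{-5/2}M\approx0.6006M,\qquad a_2=\frac{2\kappa_2^{5/2}}{2\kappa_2+1}\,M\approx0.974M.$$

*If $a\le a_1$, then for every $\sigma$, $\omega$ and spin, the black hole has no stable spherical photon orbit, and its shadow has no corner at any inclination. The constant $a_1$ is optimal for every $\omega$. For $\sigma=0$, corners occur exactly as listed in Table 1.*

Table 1. Spins for which the equatorial shadow has corners when $\sigma=0$. In (22), $\kappa$ solves $2M/a=(2\kappa+1)\kappa^{-5/2}$, and $J_c$ is given in units of $a^2$.

| Quantum parameter | Spins with corners |
| --- | --- |
| $0\le a\le a_1$ | none |
| $a_1<a<2M/3$ | $J_e<j^2<2Ma$, with $J_e$ from (23) |
| $2M/3\le a<a_2$ | $J_c<j^2<2Ma$, with $J_c$ from (22) |
| $a\ge a_2$ | none |

For example, at $a=2M/3$ the interval is $2\sqrt2\,a^2<j^2<3a^2$.

## 4 Results and Discussion

Result 1 turns the trend tabulated in [6] into a theorem for all admissible parameters, spins and inclinations. We have not used the tabulated values; the Schwarzschild entry $\eta+\xi^2=9$ there should read $27$ for $M=1$.

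Result 2 shows that this growth is a property of the impact parameter. For $\omega=-2/3$, a static observer beyond the radius (11), which is about $6M$ for small $a$, sees quintessence *shrink* the shadow. Reports of both trends are therefore compatible. Sufficiently close to the cosmological horizon, even an increase of the mass or of the quantum parameter reduces the angle. This makes precise the warning of Ref. [12].

Results 3 and 4 describe an effect that the non-rotating metric cannot show. The association between corners and stable orbits is due to [13], and the Maxwell analogy to [15]. What we add, for the KSK family, is a proof of the equivalence, the exact number of corners, and the exact thresholds. Quintessence alone never produces corners. The quantum correction can, and it does so without a stable light ring.

These results have three limitations. First, the rotating metric is the customary effective extension and is not derived from a quantum action. Second, Result 2 concerns static observers of the non-rotating black hole. Third, for general $\sigma$ the corners are decided by criterion (C), which requires one root of (14); the explicit table and the upper threshold $a_2$ are established only for $\sigma=0$.

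If $a$ is of the order of the Planck length, every astrophysical black hole has $a\ll a_1$. Result 4 then excludes corners in this model, regardless of the spin and the quintessence.

## 5 Conclusions

The KSK shadow is a convex set that grows with the mass, the quantum parameter and the quintessence parameter at every spin. Without rotation, the angle seen by a static observer follows each of these trends only inside a unique reversal radius. With rotation, the shadow has two corners or none, and corners occur exactly when stable spherical photon orbits exist. They require $a>2\varphi^{-5/2}M$, and this threshold cannot be raised.
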